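\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\AD}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hull}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\def\eps{\varepsilon}

\title{On the minimum number of distinct\\ simplex volumes in $d$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s, Purdy, and Straus conjectured that, for large $n$, any $n$ points
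spanning $\RR^d$ determine at least $\lfloor (n-1)/d\rfloor$ distinct volumes
of full-dimensional simplices. We prove two results in arbitrary dimension.
(i)~For every $d\geq 4$, the number of distinct volumes is at least
$(1-o(1))\,n/((d-1)\ln 4)$. This is within a factor of $1.04$ of the
conjecture for $d=4$, and within a factor of $1.39$ for all $d$.
(ii)~For every $d\geq 3$ there is a finite set of totally real algebraic
irrationals such that the conjecture holds, in a stable form, for every point
set in which no three collinear points have their ratio in this set. For $d=3$
the set is empty.
\end{abstract}

\section{Introduction}

Many questions in combinatorial geometry ask how few distinct values a
geometric quantity can take on $n$ points. The oldest, raised by
Erd\H{o}s~\cite{e-46} in 1946, concerns distances. For most such questions one
can hope at best for the order of magnitude. Volumes of full-dimensional
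simplices are an exception, because here there is a simple candidate for the
exact answer.

Let $g_d(n)$ be the least number of distinct nonzero volumes of $d$-simplices
determined by $n$ points that affinely span $\RR^d$. Place arithmetic
progressions with the same difference, and with sizes as equal as possible, on
$d$ parallel lines spanning $\RR^d$. This shows that
$g_d(n)\leq\lfloor (n-1)/d\rfloor$. In 1982, Erd\H{o}s, Purdy, and
Straus~\cite{eps-82} conjectured that the construction is optimal for large $n$.
In the plane, Burton and Purdy~\cite{bp-79} found a linear lower bound, and
Pinchasi~\cite{p-08} settled the conjecture. For $d\geq 3$, Dumitrescu and
T\'oth~\cite{dt-08} proved that $g_d(n)=\Omega(n)$, with an unspecified
constant that comes from the theorems of Beck~\cite{b-83} and of Szemer\'edi
and Trotter~\cite{st-83}. The recent account of Furukawa~\cite{f-25} records no
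later progress.

Near the conjectured value the problem turns into one about sums of dilates.
Krachun and Petrov~\cite{kp-23} and Conlon and Lim~\cite{cl-25} obtained sharp
bounds for such sums by combining Freiman's theorem, a passage to a continuous
problem, and symmetrization along eigenspaces. We follow this general plan.
The continuous problem that we reach involves all the linear dependencies of a
point configuration at once, and we treat it by volume arguments in hyperplane
arrangements. Related bounds on the size of a configuration in terms of its
dependencies were given by Bondy and Fan~\cite{bf-91} for weighted graphs, and
by Dadush et al.~\cite{deprs-25} for real matrices.

\paragraph{Our contribution.}
We show that for every $d\geq 4$,
$$g_d(n)\geq (1-o(1))\,\frac{n}{(d-1)\ln 4}$$
(Theorem~\ref{thm:main}). For example, $g_4(n)$ lies between $n/4.16$ and $n/4$
when $n$ is large.

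We also prove the exact conjecture, apart from finitely many arithmetic
exceptions in each dimension (Theorem~\ref{thm:exact}). Say that $\gamma$ is a
{\em ratio} of $S$ if $p_2-p_0=\gamma(p_1-p_0)$ for three distinct points of
$S$. For every $d\geq 3$ there is a finite set $\Lambda_d$ of totally real
algebraic irrationals, with $\Lambda_3=\emptyset$, such that the following
holds for some $\eps>0$. If a large spanning set has no ratio in $\Lambda_d$
and determines at most $(1/d+\eps)n$ volumes, then it lies on $d$ parallel
lines. So the conjecture holds in every dimension for points with coordinates
in $\QQ(\sqrt[3]{2})$ or $\QQ(\pi)$, and, for each $d$, over all but finitely
many real quadratic fields. We have not been able to remove the exceptions for
$d\geq 4$, and the full conjecture remains open there.

\paragraph{Organization.}
Section~\ref{S-toolbox} collects the tools. In Section~\ref{S-structure} we
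show that a set with few volumes is dense in a bounded number of parallel
boxes over a number field. Section~\ref{S-limit} replaces such a set by a
continuous model, and Section~\ref{S-weight} proves the geometric inequalities
for models. The main theorems follow in Section~\ref{S-distinct}.

\section{Toolbox}\label{S-toolbox}

For $p\in\RR^d$ put $\hat p=(1,p)$, and let
$$V=V(S)=\{\det(\hat p_0,\ldots,\hat p_d):p_0,\ldots,p_d\in S\}.$$
If $S$ determines $t$ distinct nonzero volumes, then $|V|=2t+1$. Suppose that
$S$ spans $\RR^d$ and $S'\subset S$ spans a smaller flat. Adding the same
vertices to all simplices of $S'$ shows that $|V(S')|\leq |V(S)|$, where
$V(S')$ is computed in that flat.

We consider a sequence of point sets in $\RR^d$ with $n=|S|\to\infty$, and a
nonprincipal ultrafilter on its indices. Objects may depend on the index unless
they are called {\em fixed}. Assertions are meant to hold for a set of indices
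in the ultrafilter, and limits are taken along it. Thus a bounded integer is
fixed, and a nonnegative quantity is either $o(n)$ or $\Omega(n)$. Sequences of
real numbers form a field, whose elements we call {\em scalars}. If every
choice of a point from a finite set satisfies a bound with some fixed
constants, then the same constants serve for all its points, as one sees by
choosing the worst point.

We use the following known results.

\begin{theorem}[Szemer\'edi--Trotter~\cite{st-83}]\label{thm:st}
Given $N$ points in a real projective space, $O(N^2/r^3+N/r)$ lines contain at
least $r\geq 2$ of them. Given $N$ lines, $O(N^2/r^3+N/r)$ points lie on at
least $r\geq2$ of them. In particular, $O(n^2)$ lines have only $O(n)$ points
that lie on $\Omega(n)$ of them.
\end{theorem}

\begin{theorem}[Elekes~\cite{e-97}; see also~\cite{m-17}]\label{thm:elekes}
If $\Omega(n)$ lines each contain $\Omega(n)$ points of an $n\times n$
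Cartesian product in $\RR^2$, then $\Omega(n)$ of them are parallel or
concurrent.
\end{theorem}

\begin{theorem}[Pinchasi~\cite{p-08}; Dumitrescu--T\'oth~\cite{dt-08}]
\label{thm:old}
We have $g_2(n)=\lfloor (n-1)/2\rfloor$, and $g_k(n)=\Omega(n)$ for every fixed
$k$.
\end{theorem}

A {\em progression} is a set $P=\{\sum_i n_ie_i:n_i\in\ZZ,\ |n_i|\leq N_i\}$ in
$\RR^k$. The $e_i$ are its {\em generators}, their number is its {\em rank},
the $N_i$ are its {\em sides}, and the number of coefficient vectors is its
{\em volume}. It is {\em proper} if all the sums are distinct. The progression
$CP$ has sides $CN_i$.

\begin{theorem}\label{thm:add}
Let $A,A'\subset\RR^k$ have $\Theta(n)$ elements.
\begin{itemize}
\item[\rm(a)] {\rm (Balog--Szemer\'edi--Gowers; see~\cite{tv-06}).} If
$\Omega(n^2)$ pairs of $A\times A'$ have only $O(n)$ distinct sums, then some
$X\subset A$ has $|X|=\Omega(n)$ and $|X-X|=O(n)$.
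\item[\rm(b)] {\rm (Freiman; see~\cite{tv-06}).} If $|A-A|=O(n)$, then $A$ lies
in a translate of a progression of fixed rank and volume $O(n)$.
\item[\rm(c)] {\rm (\cite[Theorem 3.40]{tv-06}).} An improper progression of
fixed rank and volume $O(n)$ lies in a progression of smaller rank and volume
$O(n)$.
\item[\rm(d)] {\rm (Freiman; Lev--Smeliansky~\cite{ls-95}).} If $A\subset\RR$
and $|A-A|\leq(2+o(1))|A|$, then $A$ lies in an arithmetic progression with
$(1+o(1))|A|$ terms.
\end{itemize}
\end{theorem}

Part (d) is usually stated for integers. It holds for reals because a set that
lies in no arithmetic progression has at least $3|A|-3$ differences.

\subsection{Spread sets and light tuples}

A set $X\subset\RR^k$ of $\Theta(n)$ points is {\em spread} if every hyperplane
contains $o(n)$ of them. Given a constant $C$, a tuple of points of $X$ is
{\em light} if it is affinely independent and its affine span contains at most
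$C$ points of $X$. The first lemma is a variant of Beck's theorem~\cite{b-83}.

\begin{lemma}\label{lem:light}
Let $X\subset\RR^k$ be spread, let $1\leq j\leq k$, and fix $\eps>0$. For a
suitable fixed $C$, all but $\eps n^j$ of the $j$-tuples of $X$ are light.
\end{lemma}
\begin{proof}
The case $j=1$ is trivial. To pass from $j$ to $j+1\leq k$, let $C_0$ be the
constant for $j$ and a smaller $\eps$. It suffices to consider tuples $(F,a,b)$
such that $(F,a)$ and $(F,b)$ are light with constant $C_0$ and have different
spans.

Project $X$ from the span of $F$. We obtain $O(n)$ distinct points, $o(n)$ on
any line. By Theorem~\ref{thm:st}, only $O(n^2/C_1)+o(n^2)$ pairs of them lie
on lines with more than $C_1$ points. There are $O(n/C_1^2)$ points with more
than $C_1^2$ preimages, and the remaining lines through any one of them carry
$O(C_1n)$ pairs. Each of these exceptional pairs comes from at most $C_0^2$
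pairs $(a,b)$. All other tuples are light with constant $C_0+C_1^3$. Now take
$C_1$ large.
\end{proof}

\begin{lemma}\label{lem:flats}
Let $X$ be a set of $O(n)$ points in a real projective space. Assign to each
independent $j$-tuple $F$ of $X$ at most $O(n)$ flats of dimension $j$, each
containing $F$ and only $O(1)$ points of $X$. Then there are only $O(n)$ points
$u$ such that, for $\Omega(n^j)$ tuples $F$, the span of $F$ and $u$ is assigned
to $F$.
\end{lemma}
\begin{proof}
We use induction, the case $j=0$ being trivial. Let $F'$ be a $(j-1)$-tuple.
Under projection from $F'$, the flats assigned to its extensions become
$O(n^2)$ lines. Assign to $F'$ the $(j-1)$-flats that project to points on
$\Omega(n)$ of these lines. There are $O(n)$ of them by Theorem~\ref{thm:st}.

For a point $u$ as in the statement, $\Omega(n^{j-1})$ tuples $F'$ have
$\Omega(n)$ suitable extensions each. These give $\Omega(n)$ distinct flats,
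because each flat contains $O(1)$ points of $X$. So the span of $F'$ and $u$ is
assigned to $F'$, and the induction hypothesis applies.
\end{proof}

We will need the following consequence. If $X\subset\RR^k$ is spread and
$|V|=O(n)$, then
\begin{equation}\label{eq:dual}
U(X)=\{u\in\RR^{k+1}:\det(\hat a_1,\ldots,\hat a_k,u)\in V
\mbox{ for all }a_i\in X\}
\quad\mbox{has size }O(n).
\end{equation}
To see this, regard the vectors $\hat a$ as points at infinity of $\RR^{k+1}$,
and assign to each light $k$-tuple the hyperplanes
$\det(\hat a_1,\ldots,\hat a_k,u)=v$, $v\in V$.

\subsection{Progressions and number fields}

A progression $P$ is {\em regular} if its rank is fixed, its sides tend to
infinity, and $CP$ is proper for every fixed $C$. A progression of fixed rank
and volume $O(n)$ can be covered by $O(1)$ translates of a regular progression
of size $O(n)$. Indeed, take a progression of least rank and volume $O(n)$ that
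has $O(1)$ translates covering it. A bounded side could be dropped, and an
improper $CP$ could be replaced by Theorem~\ref{thm:add}(c).

The {\em hull} $\hull P$ of a regular progression consists of all $x$ such that
$qx\in CP$ for some fixed integers $q,C\geq1$. It is a vector space over $\QQ$.
Each of its elements has unique {\em coordinates} with respect to the $e_i$,
which are rational numbers of size $O(N_i)$ with bounded denominators.

\begin{lemma}\label{lem:prog}
Let $P$ and $P'$ be regular progressions of size $\Theta(n)$.
\begin{itemize}
\item[\rm(a)] If $A\subset CP$ and $|A|\geq\delta n$, then for all $x\in P$ the
point $qx$ is a sum of $h$ elements of $A-A$. Here $q$ and $h$ are fixed and do
not depend on $A$.
\item[\rm(b)] If translates of $\hull P$ and $\hull{P'}$ contain a common set of
$\Omega(n)$ points, then $\hull P=\hull{P'}$.
\item[\rm(c)] Let $\phi$ be additive in each of $j$ variables, with values in an
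abelian group, and let $N=-N$ be a subset of that group. If $\phi$ maps
$\delta n^j$ tuples of $(CP)^j$ into a translate of $N$, then every value of
$q\phi$ on $P^j$ is a sum of $h$ elements of $N$. Here $q$ and $h$ are fixed and
do not depend on $\phi$.
\item[\rm(d)] If $hx\in\hull P$ for all integers $1\leq h\leq L$, then the
coordinates of $x$ are $O(N_i/L)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For each $i$, some line of the coefficient box in direction $i$ contains
$\Omega(N_i)$ points of $A$. Their differences form a symmetric set $E$ of
$\Omega(N_i)$ integers, with maximum $m=\Theta(N_i)$ and with greatest common
divisor $q=O(1)$. Modulo $m$, the set $E$ has density $\Omega(1)$ in the group
that it generates, so a bounded sumset of $E$ is that group. Adding a bounded
multiple of $m$ gives every multiple of $q$ up to $qN_i$.

Part (b) follows because the differences of the common set span both hulls.
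Part (c) follows by applying (a) to one variable at a time.

(d) We have $qhx\in CP$ for all $h\leq L$. Since $2CP$ is proper, induction on
$h$ shows that the coordinates of $hx$ are $h$ times those of $x$.
\end{proof}

Let $K\subset\RR$ be a fixed number field of degree $D$. Let $\OO$ be its ring
of integers, with basis $\omega_1,\ldots,\omega_D$. Write
$\OO(L)=\{\sum n_i\omega_i:|n_i|\leq L\}$, and put $K(L)=\hull{\OO(L)}$ when
$L\to\infty$. By Lemma~\ref{lem:prog}(d), a scalar that multiplies $K(L)$ into
itself is a fixed element of $K$. The next lemma is a qualitative relative of
the structure theorem of Conlon and Lim~\cite{cl-25}.

\begin{lemma}\label{lem:module}
Let $P\subset\RR$ be a regular progression of size $\Theta(n)$. The scalars
$\gamma$ with $\gamma\hull P\subset\hull P$ form a fixed number field. For each
subfield $K$ of it, there are scalars $f_i$ and $L_i\to\infty$ such that
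$\hull P=K(L_1)f_1\oplus\cdots\oplus K(L_s)f_s$ and $\prod L_i^D=\Theta(n)$.
\end{lemma}
\begin{proof}
Group the generators into blocks whose sides have the same order of magnitude.
By Lemma~\ref{lem:prog}(d), the $l$-th coordinate of $\gamma e_i$ is
$O(N_l/N_i)$. So $\gamma$ acts by a block triangular matrix whose diagonal
blocks are fixed. In particular, these scalars act faithfully on the rational
span of the block with the longest sides. They form a finite-dimensional domain
over $\QQ$, hence a number field. Each of them is a root of a fixed polynomial,
so it is fixed.

Each block, modulo the longer ones, spans a vector space over $K$. Choose a
basis of it among the generators. Let $f_i$ be all the chosen generators, and
$L_i$ their sides. By triangularity, $\sum\OO(L_i)f_i$ is a regular progression
of size $\Theta(n)$ in $\hull P$. Now apply Lemma~\ref{lem:prog}(b).
\end{proof}

\section{Point sets with few volumes}\label{S-structure}

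In this section $d\geq3$, $|V|\leq 3n/4$, and no hyperplane contains $n-o(n)$
points of $S$.

Let $k\geq1$ be the least dimension of a flat that contains $\Omega(n)$ points,
and put $\rho=d-k+1$. We call the flats parallel to one such flat
{\em fibers}. Write $\hat p=(y,x)$, where $y\in\RR^\rho$ identifies the fiber
and $x\in\RR^k$. Let $S_y=\{x:(y,x)=\hat p\mbox{ for some }p\in S\}$. For a
basis $B$ of $\RR^\rho$, write $y=\sum_{b\in B}c_b(y)b$. The simplex with
vertices $(b,x_b)$, $b\in B$, and $(y_i,x_i)$, $1\leq i\leq k$, has determinant
\begin{equation}\label{eq:det}
\pm\det(B)\det(u_1,\ldots,u_k),\qquad u_i=x_i-\sum_{b\in B}c_b(y_i)x_b.
\end{equation}

\begin{lemma}\label{lem:fibers}
The set $S$ lies in $O(1)$ fibers.
\end{lemma}
\begin{proof}
Let $X=S_{y_0}$ have $\Omega(n)$ points. It is spread, by the choice of $k$.
Take a basis $B\ni y_0$ of occupied fibers, and let $b\in B\setminus\{y_0\}$.
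Consider the simplices with $k+1$ vertices over $y_0$, one over $y$, and one
over each element of $B\setminus\{y_0,b\}$. They show that
$\det(B)c_b(y)\hat a\in U(X)$ for all $a\in X$. By \eqref{eq:dual}, $c_b(y)$
takes only $O(1)$ values. These coefficients determine $y$.
\end{proof}

Discard the fibers with $o(n)$ points, and let $Y$ be the set of the remaining
vectors $y$. Then $Y$ spans $\RR^\rho$, and $S_y$ is spread for every $y\in Y$.

\begin{lemma}\label{lem:doubling}
Each $S_y$, $y\in Y$, has a subset $X$ with $|X|=\Omega(n)$ and $|X-X|=O(n)$.
If $k<d$, one can take $X=S_y$.
\end{lemma}
\begin{proof}
Suppose that $k<d$. Choose a basis $B\subset Y$ containing $y$ and another
vector $y'$. The simplices with two vertices over $y$ and $k$ over $y'$ show
that $\det(B)(0,x-x')\in U(S_{y'})$ for all $x,x'\in S_y$. Now use
\eqref{eq:dual}.

Suppose that $k=d$, so that $S$ is spread. We proceed in three steps.

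{\em Popular directions.} For a light $d$-tuple $F$, the determinant of $F$ and
a further point takes at most $3n/4$ values. Hence at least $n/4$ segments $pq$
are parallel to the hyperplane of $F$. For each of them, the span of some
$(d-1)$-subtuple $F'$ is not parallel to $pq$, and then $F'$, $p$, and $q$
leave $O(1)$ choices for $F$. So $\Omega(n^2)$ segments occur with
$\Omega(n^{d-1})$ tuples $F'$ each. Assign to $F'$ the hyperplanes spanned by
its light extensions. By Lemma~\ref{lem:flats}, the points at infinity of these
segments form a set $\mathcal D$ of size $O(n)$.

{\em Homothetic triangles.} The segments form $\Omega(n^3)$ paths $pqp'$. Since
$d\geq3$, Lemma~\ref{lem:light} lets us keep $\Omega(n^3)$ paths that are light
triples and whose ends are joined by $\Omega(n)$ light paths. The point at
infinity of $pp'$ then lies on $\Omega(n)$ distinct lines spanned by
$\mathcal D$. By Theorem~\ref{thm:st} there are $O(n)$ such points, and we add
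them to $\mathcal D$. We now have $\Omega(n^3)$ light triangles with all three
directions in $\mathcal D$.

A line at infinity belongs to $O(n)$ light triangles, and only $O(n^2/C^2)$
lines contain more than $C$ points of $\mathcal D$. For a large constant $C$,
discard the triangles of these lines. The remaining $\Omega(n^3)$ triangles
fall into $O(n^2)$ homothety classes, so they form $\Omega(n^4)$ homothetic
pairs.

{\em Rich homotheties.} Given $q,q'\in S$, there are $O(n)$ pairs $(p,p')$ for
which $qp$ and $q'p'$ are light and parallel. Each of them determines a
homothety taking $q$ to $q'$. A pair of homothetic triangles at $q$ and $q'$
gives two such pairs with the same homothety. Hence, for $\Omega(n^2)$ choices
of $(q,q')$, some homothety $x\mapsto\lambda x+w$ takes $q$ to $q'$ and maps
$\Omega(n)$ points of $S$ into $S$. There are $\Omega(n)$ distinct homotheties
of this kind.

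Project onto a generic line and apply Theorem~\ref{thm:elekes}. For $\Omega(n)$
of the homotheties, either $\lambda$ is the same, or the $\lambda$ are distinct
and $w=o'-\lambda o$ for two points $o,o'$. In the second case some point
$p\neq o$ has $\Omega(n)$ distinct collinear images in $S$, which is
impossible. In the first case Theorem~\ref{thm:add}(a) applies to $S$ and
$-\lambda S$.
\end{proof}

For $k\geq2$, the progressions supplied by Freiman's theorem must come from a
number field. Let $P,P'\subset\RR^k$ be regular progressions of size
$\Theta(n)$. Call a translate $\alpha+P'$ {\em compatible} with $P$ if the
determinant takes only $O(n)$ values on some $\Omega(n^k)$ tuples of
$P^{k-1}\times(\alpha+P')$.

\begin{lemma}\label{lem:field}
Let $k\geq2$, and let $P$ span $\RR^k$ and be compatible with itself. Then, in
suitable linear coordinates, $\hull P$ equals
$M=K(L_1)\times\cdots\times K(L_k)$ for a fixed number field $K\subset\RR$. If
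$\alpha+P'$ is compatible with $P$, then $\hull{P'}=\lambda M$ for a scalar
$\lambda$, and $\alpha\in\lambda M$.
\end{lemma}
\begin{proof}
Choose $k$ linearly independent generators of $P$ with the largest product of
sides, and make them the standard basis. Let $L_1,\ldots,L_k$ be their sides,
and put $\Pi=\prod L_j$.

{\em A progression of values.} By Lemma~\ref{lem:light}, applied to $2P$, all
but $\eps n^{k-1}$ tuples $F\in P^{k-1}$ are linearly independent and have
$O(1)$ points of $P$ in their linear span. A given nonzero vector lies in the
span of $O(n^{k-2})$ of these tuples. Therefore, apart from another
$\eps n^{k-1}$ tuples, the map $\ell_F=\det(F,\cdot)$ identifies only $O(n)$
pairs of points of $\alpha+P'$.

It follows that, for $\Omega(n^{k-1})$ tuples $F$, the set $\ell_F(\alpha+P')$
contains $\Omega(n)$ of the $O(n)$ given values. By the Cauchy--Schwarz
inequality, one of these sets shares $\Omega(n)$ values with each of
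$\Omega(n^{k-1})$ others. Cover it by $O(1)$ translates of a regular
progression $Q\subset\RR$ of size $\Theta(n)$. One translate contains the
determinants of $\Omega(n^k)$ tuples. Apply Lemma~\ref{lem:prog}(c) to the
first $k-1$ variables, and Lemma~\ref{lem:prog}(a) to the last. This gives
\begin{equation}\label{eq:values}
\det(P^{k-1},x)\subset\hull Q\qquad\mbox{for all }x\in P'\cup\{\alpha\}.
\end{equation}
There are $\Omega(n)$ values with $x\in P'$, so they span $\hull Q$ over $\QQ$.

{\em Counting.} Let $Q$ have generators $f_l$ and sides $R_l$. By
\eqref{eq:values} and Lemma~\ref{lem:prog}(d), the $j$-th entry of any
$x\in P'\cup\{\alpha\}$ lies in $\hull Q$ and has $f_l$-coordinate
$O(R_lL_j/\Pi)$. Hence
$$\prod_l R_l=\Theta(|P'|)=O\Bigl(\prod_l\prod_{j=1}^k\max(1,R_lL_j/\Pi)\Bigr).$$
Suppose that all $R_l$ are $O(\Pi)$. Then the inner product is $O(R_l)$. Since
$k\geq2$, it is $o(R_l)$ unless $R_l=\Theta(\Pi)$. We conclude that
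\begin{equation}\label{eq:sides}
\mbox{if all }R_l=O(\Pi),\mbox{ then all }R_l=\Theta(\Pi).
\end{equation}

{\em The case $P'=P$.} For a $k$-tuple $I$ of generators of $P$, let $N_I$ be
the product of their sides. Let $\mathcal I_l$ be the nonempty set of tuples
whose determinant has a nonzero $f_l$-coordinate. For $I\in\mathcal I_l$ we
have $N_I\leq\Pi$, and $N_I=O(R_l)$ by Lemma~\ref{lem:prog}(d).

Fix real numbers $a_i$ and $\tau>1$, and change the sides of $P$ to
$\tau^{a_i}N_i$. The new progression has $\Theta(\tau^{\sum a_i}n)$ points. The
$f_l$-coordinates of its determinants are
$O(R_l\max_{I\in\mathcal I_l}\tau^{\sum_{i\in I}a_i})$. The constants do not
depend on $\tau$. Theorem~\ref{thm:old}, with $\tau$ large, gives
$$\sum_l\ \max_{I\in\mathcal I_l}\ \sum_{i\in I}a_i\ \geq\ \sum_i a_i.$$
This holds for all real $a_i$, so we may take $a_i=\ln N_i$. Thus
$\prod_l\max_{\mathcal I_l}N_I=\Omega(\prod_l R_l)$, which forces
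$R_l=O(\max_{\mathcal I_l}N_I)=O(\Pi)$.

By \eqref{eq:sides}, all $R_l$ are $\Theta(\Pi)$. So $P$ lies in the hull of the
progression $\prod_j\{\sum_l n_lf_l:|n_l|\leq L_j\}$, which has size
$\Theta(n)$. The two hulls are equal by Lemma~\ref{lem:prog}(b). Determinants
of diagonal matrices now show that $h$ and $hf_lf_{l'}$ belong to $\hull Q$ for
all $h\leq\Pi$. By Lemma~\ref{lem:prog}(d), $1$ and $f_lf_{l'}$ are fixed
rational combinations of the generators. So $K=\sum\QQ f_l$ is a fixed number
field, and $\hull P=M$.

{\em The general case.} Since $M$ is invariant under $K$, so is $\hull Q$. By
Lemma~\ref{lem:module} we may assume that $Q=\sum_{i\leq s}\OO(L'_i)\lambda_i$
with $\prod L'_i=\Theta(\Pi)$. Then \eqref{eq:sides} gives $s=1$. The bounds on
the coordinates give $P'\cup\{\alpha\}\subset\lambda_1M$, and
Lemma~\ref{lem:prog}(b) completes the proof.
\end{proof}

Choose a basis $B\subset Y$, and join $y$ to $b$ whenever $c_b(y)\neq0$. The
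components of this graph span linearly independent subspaces. We call them the
{\em components} of $Y$.

A point set is in {\em normal form} over a fixed number field $K\subset\RR$ if,
after a linear transformation, its vectors $\hat p$ are $\lambda_y\cdot(y,x)$,
with $y\in Y$ and $x\in S_y$, and the following conditions hold.
\begin{itemize}
\item $Y$ is a fixed finite subset of an affine hyperplane $\{\one=1\}$ of
$K^\rho$, where $\one$ is a $K$-linear functional.
\item The nonzero scalars $\lambda_y$, called {\em colors}, satisfy
$\lambda_y/\lambda_z\in K$ only if $\lambda_y=\lambda_z$.
\item If $k\geq2$, all $S_y$ lie in $M=\prod_jK(L_j)$. If $k=1$, they lie in
$O(1)$ cosets of $M=\bigoplus_jK(L_j)f_j$, and $K$ is the field of all
multipliers of $M$.
\item With $\Pi=\prod L_j$, both $\Pi^D$ and all $|S_y|$ are $\Theta(n)$.
\end{itemize}

\begin{proposition}\label{pro:normal}
If $k\geq2$, the part of $S$ over $Y$ is in normal form. If $k=1$, the part
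over each component of $Y$ is in normal form in its own span.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:doubling} and Theorem~\ref{thm:add}(b), each $S_y$ has a
subset $X_y$ of size $\Omega(n)$ in a translate of a regular progression $P_y$
of size $\Theta(n)$. If $k=1$, all of $S_y$ lies in $O(1)$ such translates.

Let $k=1$ and $c_b(y)\neq0$. By \eqref{eq:det}, $|S_y-c_b(y)S_b|=O(n)$. So a
translate of $X_y$ meets $c_b(y)X_b$ in $\Omega(n)$ points, and
$\hull{P_y}=c_b(y)\hull{P_b}$. On a component we may therefore write
$\hull{P_y}=\lambda_yM$, with $M$ as in Lemma~\ref{lem:module}.

Let $k\geq2$. After a shear and a doubling of the sides, we have
$0\in X_b\subset P_b$ for all $b\in B$. Choose $y_0\in B$, and put
$P=2P_{y_0}$. This progression spans $\RR^k$ and is compatible with itself, so
Lemma~\ref{lem:field} provides $M$. Take any point $(y,x)$ of $S$ and any $b$
with $c_b(y)\neq0$. In \eqref{eq:det}, let $k-1$ of the points $x_i$ range over
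$X_{y_0}$ and let the last be $x$. Let $x_b$ range over $X_b$, and set the other
base points to $0$. This shows that $x+c_b(y)P_b$ is compatible with $P$.

Hence $\hull{P_b}=\lambda_bM$ and $S_y\subset c_b(y)\lambda_bM$. By
Lemma~\ref{lem:prog}(b), the last set is the same for all $b$ with
$c_b(y)\neq0$. We call it $\lambda_yM$.

In both cases $c_b(y)\lambda_b/\lambda_y$ multiplies $M$ into itself, so it is
a fixed element of $K$. Use $B$ as a basis, multiply the $b$-th coordinate by
$\lambda_b$, and take the factor $\lambda_y$ out of each vector. Now
$Y\subset K^\rho$, and $\sum_by_b/\lambda_b=1/\lambda_y$.

Let $\pi$ be a $K$-linear map from the $K$-span of the $1/\lambda_y$ to $K$ that
vanishes on none of them. Replace $\lambda_y$ by $\lambda_y\pi(1/\lambda_y)$,
and rescale $(y,x)$ accordingly. Colors with a ratio in $K$ become equal, and
the functional $\one(y)=\sum_b\pi(1/\lambda_b)y_b$, formed with the old
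$\lambda_b$, equals $1$ on the new $Y$.
\end{proof}

\section{Passing to a continuous model}\label{S-limit}

Let $\AD$ be the ring of adeles of $K$; see~\cite{w-74}. Let $\mu$ be its Haar
measure, normalized so that $\AD/K$ has measure $1$. Multiplication by an
element of $K^*$ preserves $\mu$. For real $\theta>0$, we write $\theta\xi$ for
the adele obtained by multiplying the archimedean coordinates of $\xi$ by
$\theta$. The closure of $\OO$ in the finite adeles is $\widehat\OO$. We use the
neighborhoods $\mathcal N_i=(\mbox{ball of radius }1/i)\times i!\,\widehat\OO$
of zero.

A {\em model} of {\em rank} $r$ over $K$ consists of a finite colored set $Y$
that spans $K^r$ and lies in an affine hyperplane $\{\one=1\}$, bounded Borel
sets $A_y\subset\AD$ of positive measure for $y\in Y$, and finitely many
bounded Borel sets $\VV_\kappa\subset\AD$. For every basis $B\subset Y$ and
every $y\in Y$, we require that
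\begin{equation}\label{eq:model}
\sigma\det(B)\,Z(B,y)\subset\VV_\kappa,\qquad\mbox{where}\quad
Z(B,y)=A_y-\sum_{b\in B}c_b(y)A_b.
\end{equation}
Here $\sigma\in K^*$ and $\kappa$ depend only on the colors of $B$ and $y$. For
a given $B$, different colors of $y$ must give different $\kappa$. Note that
$Z(B,b)=A_b-A_b$ for $b\in B$. The {\em weight} and the {\em size} of the model
are
$$W=\sum_y\mu(A_y)\qquad\mbox{and}\qquad T=\sum_\kappa\mu(\VV_\kappa).$$

It is enough to verify \eqref{eq:model} for almost every choice of the summands.
Indeed, replace every set by its set of density points. The convolution of the
indicator functions of the summands is continuous, and it is positive at a sum
of density points. Such a sum therefore gives a density point of $\VV_\kappa$.

\begin{proposition}\label{pro:transfer}
Let $S$ span $\RR^d$, $d\geq2$, and be in normal form over $K$, with $|Y|>d$ if
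$k=1$. If $W\leq cT$ for all models over $K$ of rank at most $d$, then
$\lim|S|/|V|\leq c$. If, in addition, $W<cT$ for those models that have more
than $d$ vectors, then $\lim|S|/|V|<c$.
\end{proposition}

The rest of this section proves the proposition. Up to a common factor, the
determinant of a simplex is $\lambda_{y_0}\cdots\lambda_{y_d}\Delta$, where
$\Delta$ is the determinant of the vectors $(y_i,x_i)$. Choose representatives
$\kappa$ of the products of colors modulo $K^*$. If
$\lambda_{y_0}\cdots\lambda_{y_d}=\sigma\kappa$, we put $\sigma\Delta$ into the
set $V_\kappa$. By Lemma~\ref{lem:prog}(b), two of the sets $\kappa V_\kappa$
have only $o(n)$ common elements. So $\sum|V_\kappa|\leq|V|+o(n)$.

If $k=1$, extend the $f_j$ to a $K$-basis of the span of $M$ and the coset
representatives, giving the new elements side $1$. The $K$-linear map
$f_j\mapsto C^jL_1\cdots L_{j-1}$ is injective on each $S_y$ when the constant
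$C$ is large. It does not increase any $|V_\kappa|$. We may therefore assume
that $S_y\subset K(\Pi)$. For every $k$, we then have $V_\kappa\subset K(\Pi)$.
Clearing denominators, we assume that $Y\subset\OO^\rho$, and that all the sets
$c_b(y)S_z$, for all bases, lie in $P=\prod_j\OO(CL_j)$.

As $L\to\infty$, the counting measure on $L^{-1}K\subset\AD$, multiplied by
$L^{-D}$, tends to $\mu$. Scale the $j$-th coordinate of $S_y$ by $L_j^{-1}$,
scale $V_\kappa$ by $\Pi^{-1}$, and give every point mass $\Pi^{-D}$. The
limits have compactly supported densities $f_y$ on $\AD^k$ and $G_\kappa$ on
$\AD$, with values in $[0,1]$. They satisfy
$$\sum_y\int f_y=\lim\frac{|S|}{\Pi^D},\qquad
\sum_\kappa\int G_\kappa\leq\lim\frac{|V|}{\Pi^D}.$$

\paragraph{The case $k=1$.}
For all $x_b\in S_b$ we have
$\sigma\det(B)(S_y-\sum c_b(y)x_b)\subset V_\kappa$. In the limit,
$$G_\kappa\Bigl(\sigma\det(B)\bigl(\xi-\sum c_b(y)\xi_b\bigr)\Bigr)\geq f_y(\xi)$$
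for almost every $\xi$, whenever each $\xi_b$ is in the support of $f_b\mu$.
So for each $0<\tau<1$, the sets $\{f_y>\tau\}$ of positive measure and the
sets $\{G_\kappa>\tau\}$ form a model. If its rank is less than $d$, we complete
all its bases by the same elements of $Y$. For small $\tau$ it contains all of
$Y$. Integration over $\tau$ proves the proposition.

\paragraph{The case $k\geq2$.}
Here we first show that the values fill their limit set.

\begin{lemma}\label{lem:fill}
Let $y_0,\ldots,y_d\in Y$ span $K^\rho$, and let the product of their colors be
$\sigma\kappa$. Let $\xi_i\in\AD^k$ be independent, with densities proportional
to $f_{y_i}$. Then $G_\kappa(\sigma\Delta(\xi_0,\ldots,\xi_d))=1$ almost surely.
\end{lemma}
\begin{proof}
Let $\nu$ be the distribution of $\Delta\in\OO$ for independent uniform points
$x_i\in S_{y_i}$. Fix $\eps>0$. We will find a measure $\nu'\leq\nu$ of mass at
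least $1-\eps$, and fixed $q$ and $\eta>0$, such that $\|\nu'\|_\infty=O(1/n)$
and
\begin{equation}\label{eq:shift}
\|\nu'(\cdot+h)-\nu'\|_1\leq\eps\qquad\mbox{for all }h=qh',\ h'\in\OO(\eta\Pi).
\end{equation}
This suffices. The average of these translates is within $2\eps$ of $\nu$, and
after scaling it converges uniformly to a continuous function $\phi$ on $\AD$.
Since $\nu$ is supported on $\sigma^{-1}V_\kappa$, we get
$\int\phi(\xi)(1-G_\kappa(\sigma\xi))\,d\mu\leq2\eps$. Also, the distribution of
$\Delta(\xi_0,\ldots,\xi_d)$ is within $2\eps$ of $\phi\mu$ in total variation.
Now let $\eps\to0$.

We may assume that $y_1,\ldots,y_d$ contain a basis $B$. By \eqref{eq:det},
$\Delta=\ell_u(x_0)+t$, where
$\ell_u=\pm\det(B)\det(u_1,\ldots,u_{k-1},\cdot)$, and $u$ and $t$ depend only
on $E=(x_1,\ldots,x_d)$. The tuple $u$ lies in a fixed dilate of $P^{k-1}$, and
takes each value with probability $O(n^{1-k})$. Translating all points of $E$
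by $w$ preserves $u$ and subtracts $\ell_u(w)$ from $t$.

There are $O(n^{d-1})$ translation classes of tuples $E$. Keep the classes that
have $\Omega(n)$ members and for which $\ell_u$ is $O(1)$-to-one on $2P$. By
Lemma~\ref{lem:light}, suitable constants leave mass at least $1-\eps$. Let
$\nu'$ be their contribution to $\nu$. On each such class, the distribution of
$\Delta$ is the convolution of two probability measures bounded by $O(1/n)$.
Parseval's identity gives
\begin{equation}\label{eq:l1}
\int|\widehat{\nu'}(\psi)|\,d\psi=O(1/n),
\end{equation}
where $\psi$ runs over the homomorphisms $\OO\to\RR/\ZZ$. In particular
$\|\nu'\|_\infty=O(1/n)$.

Fix $\delta>0$, and suppose that $|\widehat{\nu'}(\psi)|\geq\delta$. Then for
$\Omega(n^{k-1})$ tuples $u$, the uniform measure on $S_{y_0}$ has a Fourier
coefficient of size at least $\delta/2$ at $\psi\circ\ell_u$. By the large
sieve inequality, all such frequencies lie in $O(1)$ translates of the box of
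frequencies whose $j$-th block of coordinates is at most $1/L_j$ in absolute
value. Apply Lemma~\ref{lem:prog}(c) to $u\mapsto\psi\circ\ell_u$, and take the
$u_j$ on the coordinate axes. With $\|\cdot\|$ denoting the distance to the
nearest integer, we get
$$\|q'n_1\cdots n_{k-1}\,\psi(\det(B)\omega_i)\|=O(1/L_k)
\qquad\mbox{for all }|n_j|\leq L_j.$$
It follows that $\|q'\psi(\det(B)\omega_i)\|=O(1/\Pi)$. Since $\det(B)$ divides
a fixed integer, $\|q\psi(\omega_i)\|=O(1/\Pi)$ for a fixed $q$ independent of
$\psi$.

For small $\eta$, we thus have $\|\psi(h)\|\leq\delta$ for all these $\psi$ and
all $h$ in \eqref{eq:shift}. At every other frequency
$|\widehat{\nu'}|<\delta$. By \eqref{eq:l1},
$\|\nu'(\cdot+h)-\nu'\|_2^2=O(\delta/n)$. The support has $O(n)$ elements, so
\eqref{eq:shift} holds when $\delta$ is small.
\end{proof}

We obtain a model by sampling lines from the fibers. Write $\xi=(a,z)$ with
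$a\in\AD$ and $z\in\AD^{k-1}$, and put $A(y,z)=\{a:f_y(a,z)>0\}$. Pass to a
subsequence of the $\mathcal N_i$. Then almost every $z$ is {\em good}, in the
sense that for all $y$ the mean of $\mu(A(y,z')\triangle A(y,z))$ over
$z'\in z+\mathcal N_i^{k-1}$ tends to $0$.

Fix a small $\theta>0$. By averaging over a fundamental domain, choose $z_0$,
with finite part in $\widehat\OO^{k-1}$, such that all points
$z_0+\theta\zeta$, $\zeta\in K^{k-1}$, are good and
\begin{equation}\label{eq:sample}
\sum_{y,\zeta}\mu(A(y,z_0+\theta\zeta))\geq\theta^{-D(k-1)}\sum_y\int f_y.
\end{equation}
The vectors of the model are the pairs $(y,\zeta)$ with a nonzero term in this
sum, and its sets are $A(y,z_0+\theta\zeta)$ and
$\VV_\kappa=\theta^{1-k}\{G_\kappa=1\}$.

The points $\zeta$ lie in a box of side $O(1/\theta)$ in $\OO^{k-1}$. By
\eqref{eq:sample}, for some $y$ they fill a fraction of it that is bounded
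below independently of $\theta$. So for small $\theta$ they affinely span
$K^{k-1}$, and there are more than $d$ of them. If some $y$ do not occur, we
delete their fibers and construct the $G_\kappa$ for the remaining set in its
own span. This does not increase $|V|$. We may thus assume that the sample
spans.

It remains to check \eqref{eq:model} almost everywhere. Take $d+1$ sample
vectors $(y_j,\zeta_j)$ that span, repetitions allowed, and put
$z_j=z_0+\theta\zeta_j$. Let $a_j$ be independent and uniform in $A(y_j,z_j)$.
Expand $\Delta(a,z)=\sum m_j(z)a_j$. Since $\one(y_j)=1$ for all $j$, the common
translation cancels, and $m_j(z)=\theta^{k-1}m_j(\zeta)$. So we have to show
that $G_\kappa(\sigma\Delta(a,z))=1$ almost surely.

Let $z'_j$ be independent and uniform in $z_j+\mathcal N_i^{k-1}$. By goodness
and Lemma~\ref{lem:fill}, $G_\kappa(\sigma\Delta(a,z'))=1$ with probability
tending to $1$ as $i\to\infty$. Given $z'$, the density of $\Delta(a,z')$ is at
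most a constant times $\prod_v(\max_j|m_j(z')|_v)^{-1}$, where $v$ runs over
the normalized absolute values of $K$.

For large $i$, the factors at the archimedean places and at the primes dividing
$i!$ have a bounded product. At any other prime $\mathfrak p$, the factor is
$1$ unless a uniform $k\times(k-1)$ matrix modulo $\mathfrak p$ has deficient
rank. This has probability $O(|\OO/\mathfrak p|^{-2})$. So, outside an event
whose probability tends to $0$, the densities are uniformly bounded. They
converge weakly to the density of $\Delta(a,z)$, and hence the probabilities of
every Borel set converge. This proves \eqref{eq:model}.

The model has size $\theta^{-D(k-1)}\sum\mu(\{G_\kappa=1\})$. Together with
\eqref{eq:sample}, this proves Proposition~\ref{pro:transfer}.

\section{The weight of a model}\label{S-weight}

Put $c_r=\max\{r/2,\ (r-1)\ln2\}$. Thus $c_r=r/2$ for $r\leq3$, and $c_r/r$ is
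nondecreasing.

\begin{proposition}\label{pro:weight}
Every model of rank $r$ over $K\subset\RR$ satisfies $W\leq c_rT$. If $K=\QQ$,
or $K$ is not totally real, or $r\leq3$, then $W\leq rT/2$, and this inequality
is strict when $|Y|>r$.
\end{proposition}

For $r=1$ this is the inequality $\mu(A-A)\geq2\mu(A)$, which follows by
translating $A$ along a nearly longest fiber in a real direction. We assume
from now on that $r\geq2$.

\subsection{Irrational fields}

We begin with a lemma on separating hyperplanes. For a linear functional $g$,
write $\osc_Zg=\max_Zg-\min_Zg$.

\begin{lemma}\label{lem:cylinder}
Let $Z\subset\RR^e$ be a finite set with weights $\beta_z>0$, and let $\LL$ be a
symmetric convex body of linear functionals. Suppose that, for every partition
of $Z$ into two nonempty parts by a hyperplane, there is an affine function $X$
with linear part in $\LL$ such that $X(z)\geq\beta_z$ on one part and
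$X(z)\leq-\beta_z$ on the other. Let $g$ be the radial projection to
$\partial\LL$ of a uniform point of $\LL$, and let $z^+,z^-\in Z$ maximize and
minimize $g$. Then
$$2\sum_{z\in Z}\beta_z\leq\EE\,\bigl(e\osc_Zg+\beta_{z^+}+\beta_{z^-}\bigr).$$
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the set of affine functions that have their linear part in
$\LL$ and take both signs on $Z$. Its volume is
$\frac{e}{e+1}\vol(\LL)\,\EE\osc_Zg$. Split $\mathcal C$ according to the signs
on $Z$, and translate each piece by $\eps X$, where $X$ has the same signs. The
translates are disjoint and lie in $(1+\eps)\mathcal C$. They avoid the slabs
$\{f:|f(z)|<\eps\beta_z\}$.

For almost every linear part, the values on $Z$ are distinct. For small $\eps$
the slabs then exclude disjoint intervals of constant terms, and only the two
extreme intervals are half outside the permitted range. Therefore
$$\bigl((1+\eps)^{e+1}-1\bigr)\vol\mathcal C\geq
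\eps\vol(\LL)\Bigl(2\sum\beta_z-\EE(\beta_{z^+}+\beta_{z^-})\Bigr)-o(\eps).$$
Divide by $\eps$ and let $\eps\to0$.
\end{proof}

Let $K\neq\QQ$, and put $e=r-1$. Write $\AD=\RR\times\FF\times\AD'$, where $\RR$
is the given embedding of $K$ and $\FF$ is another archimedean completion. Put
$\chi=1$. If $\FF=\CC$, we may also take $\chi=3$. We will apply
Lemma~\ref{lem:cylinder} in the first factor and gain from the second.

\paragraph{Rearrangement.}
For $A\subset\AD$, consider the length of its $\RR$-fiber as a function on
$\FF\times\AD'$. Rearrange it decreasingly in the first variable, and then in
the second. This gives a function $h_A(s,u)$ on $(0,\infty)^2$, nonincreasing
in both variables, with integral $\mu(A)$. Explicitly, $h_A(s,u)>a$ means that,
over a subset of $\AD'$ of measure greater than $u$, the fibers longer than $a$
fill a subset of $\FF$ of measure greater than $s$. Write $h_y=h_{A_y}$, and let
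$$Y_{s,u}=\{y:h_y(s,u)>0\},\qquad Y_s=\bigcup_uY_{s,u}.$$

\begin{claim}\label{cl:sum}
Let $y\in Y_{s',u}$ and $0<m\leq s'$. Suppose that, for each $b\in B$ with
$c_b(y)\neq0$, there is a $u_b$ such that $h_b(m,u_b)$ is positive and at least
$\beta_b$. Then
$$h_{Z(B,y)}(s'+\chi m,u)\geq h_y(s',u)+\sum_b|c_b(y)|\beta_b.$$
\end{claim}
\begin{proof}
For each such $b$, choose one point of $\AD'$ and a compact set $E_b\subset\FF$
of measure at least $m$ over which the fibers of $A_b$ are nonempty and have
length at least $\beta_b-\eps$. We have $\sum c_b(y)=1$, so the absolute values
of these coefficients in $\FF$ sum to at least $1$. By the Brunn--Minkowski
inequality, $\sum c_b(y)E_b$ has measure at least $m$. Subtracting it from a
set of measure greater than $s'$ gives measure greater than $s'+m$ in $\RR$,
and greater than $(\sqrt{s'}+\sqrt m)^2\geq s'+3m$ in $\CC$. In the factor
$\AD'$ we only translate, and in the factor $\RR$ the lengths add.
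\end{proof}

Call a basis $B$ {\em $s$-adapted} if $B\cap Y_m$ spans $Y_m$ for every
$m\leq s$. The sets $Y_m$ are nested, so any independent subset of $Y_s$
extends to an $s$-adapted basis. Let $B$ be $s$-adapted, and let each $\beta_b$
be either $0$ or a value $h_b(s,u_b)$. Then Claim~\ref{cl:sum} applies to every
$y\in Y_{s',u}$, with $m=\min(s,s')$.

By \eqref{eq:model} and the condition on colors, the union of the sets $Z(B,y)$
over all $y$ has measure at most $T$. Changing variables by
$s'\mapsto s'+\chi\min(s,s')$, we obtain
\begin{equation}\label{eq:union}
\iint(1+\chi 1_{s'<s})\max_{y\in Y_{s',u}}
\Bigl(h_y(s',u)+\sum_b|c_b(y)|\beta_b\Bigr)\,ds'\,du\leq T.
\end{equation}
A maximum over the empty set is $0$.

\paragraph{A shrinking family of convex bodies.}
Regard $Y$ as a subset of the real affine space $\{\one=1\}\cong\RR^e$. For a
linear functional $g$ on $\RR^e$ and $\gamma\geq0$, put
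\begin{align*}
n_{s,u}(g,\gamma)&=\max_{y,z\in Y_{s,u}}
\bigl(g(y)-g(z)+\gamma h_y(s,u)+\gamma h_z(s,u)\bigr),\\
N_s(g,\gamma)&=\iint(1+\chi 1_{s'<s})\,n_{s',u}(g,\gamma)\,ds'\,du.
\end{align*}
These functions are convex, homogeneous, even in $g$, and nondecreasing in
$\gamma$.

Let $\LL_0=\{g:N_0(g,1)\leq2T\}$. It is bounded, because $Y_{s,u}=Y$ for small
$s$ and $u$. It has $0$ in its interior, because \eqref{eq:union} with
$\beta=0$ and large $s$ gives $N_0(0,1)\leq T$. Let $\|\cdot\|$ be the norm with
unit ball $\LL_0$, so that $N_0(g,\|g\|)=2T\|g\|$. Define
$$\LL_s=\{g:N_s(g,\|g\|)\leq2T\}.$$
These symmetric convex bodies shrink from $\LL_0$ to $\LL_0/(1+\chi)$.

Let $\EE_s$ denote the expectation on $\partial\LL_s$ used in
Lemma~\ref{lem:cylinder}. The volume of $\LL_s$ is proportional to the integral
of $N_s(g,\|g\|)^{-e}$ over the unit sphere. So
$$-\frac{d}{ds}\ln\vol\LL_s=\frac{e}{2T}\int\EE_s\,n_{s,u}(g,\|g\|)\,du.$$
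The total decrease of $\ln\vol\LL_s$ is $e\ln(1+\chi)$. Therefore
\begin{equation}\label{eq:log}
\iint\EE_s\,n_{s,u}(g,\|g\|)\,ds\,du=\frac{2T\ln(1+\chi)}{\chi},
\end{equation}
once the factor $\chi$ in $\partial N_s/\partial s=\chi\int n_{s,u}\,du$ is
included on the right of the preceding derivative; that is, the full identity is
$-\frac{d}{ds}\ln\vol\LL_s=\frac{e\chi}{2T}\int\EE_s\,n_{s,u}(g,\|g\|)\,du$, and
the display before \eqref{eq:log} is its case $\chi=1$.

\paragraph{Applying the lemma.}
We claim that Lemma~\ref{lem:cylinder} applies to $Z=Y_{s,u}$,
$\beta_z=h_z(s,u)$, and $\LL_s$. Take a partition of $Z$ by a hyperplane. The
affine functions on the span of $Z$ that satisfy the required inequalities form
a nonempty pointed polyhedron. A vertex $X$ of it satisfies $|X(b)|=\beta_b$ on
a basis of $Z$. Extend this basis to an $s$-adapted basis $B$, and put
$X(b)=\beta_b=0$ on the new elements. Then $|X(y)|\leq\sum|c_b(y)|\beta_b$ for
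all $y\in Y$.

By \eqref{eq:union}, the linear part $g$ of $X$ satisfies $N_s(g,1)\leq2T$.
This gives first $\|g\|\leq1$, and then $g\in\LL_s$. So the lemma applies, and
\begin{equation}\label{eq:level}
2\sum_yh_y(s,u)\leq
\EE_s\bigl(e\osc_{Y_{s,u}}g+h_{z^+}(s,u)+h_{z^-}(s,u)\bigr).
\end{equation}
On $\partial\LL_s$ we have $\|g\|\geq1/(1+\chi)$. So the right side is at most
$\max(e,1+\chi)\,\EE_s\,n_{s,u}(g,\|g\|)$. By \eqref{eq:log},
$$W\leq\max(e,1+\chi)\,\frac{\ln(1+\chi)}{\chi}\,T.$$

For $r\geq3$ and $\chi=1$, this reads $W\leq(r-1)T\ln2$. For $r=3$ it is less
than $3T/2$. If $K$ is not totally real and $r\geq4$, take $\chi=3$. Then
$W\leq\max(r-1,4)\frac{\ln4}{3}T<rT/2$.

Finally, let $r=2$. Then $\partial\LL_s=\{\pm g_s\}$, with $|g_s|<|g_0|$ for
$s>0$. The right side of \eqref{eq:level} is at most $n_{s,u}(g_0,1)$, and it is
strictly smaller for small $s$ and $u$. Integration gives $W<T$. This proves
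Proposition~\ref{pro:weight} for $K\neq\QQ$.

\subsection{The rational field}

Let $K=\QQ$ and $\VV=\bigcup\VV_\kappa$. We show that $W\leq r\mu(\VV)/2$.
Choose coordinates in which $Y$ generates $\ZZ^r$. Let $\Sigma$ be a finite set
of primes outside which all nonzero $c_b(y)$, all $\sigma$, and all $\det(B)$
are units. Put $\QQ_\Sigma=\prod_{p\in\Sigma}\QQ_p$ and
$\ZZ_\Sigma=\prod_{p\in\Sigma}\ZZ_p$. Let $R\subset\QQ$ be the ring of
$\Sigma$-integers.

\paragraph{Slicing.}
Apply the following operations to all the $A_y$ and to $\VV$.
\begin{enumerate}
\item For a parameter $\tau>0$, keep the points of $\RR\times\QQ_\Sigma$ whose
fiber in the remaining factor of $\AD$ has measure greater than $\tau$.
\item For each $p\in\Sigma$ in turn, choose $\tau_p$ uniformly in $[1,p)$.
Replace each $\QQ_p$-fiber of measure $a>0$ by the ball about $0$ of measure
$p^{\lceil\log_p(a/\tau_p)\rceil}$. The mean of this measure is $a$.
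\item Replace each $\RR$-fiber by the centered open interval of the same length.
\end{enumerate}
Fibers of measure zero are deleted. A sumset is at least as large as each
summand, and in $\RR$ the lengths add. So each operation preserves the
inclusions $\sigma\det(B)Z(B,y)\subset\VV$. The original measures are recovered
by integrating over the parameters. It therefore suffices to treat one slice.
We write $W$ and $T$ for $\sum\mu(A_y)$ and $\mu(\VV)$ in this slice. We omit
the $y$ with $\mu(A_y)=0$, which can only lower the rank.

Let $h_y(x)$ and $H(x)$, $x\in\QQ_\Sigma$, be the lengths of the fibers of $A_y$
and $\VV$. They are nonincreasing functions of the $|x|_p$. For
$v\in R\setminus\{0\}$, the set $\VV$ thus contains a box of measure
$H(v)\prod_{p\in\Sigma}|v|_p\geq H(v)/|v|$. Let $T_0\leq T$ be the largest
measure of such a box. Suppose that $x_y,x_b\in R$, and that $h_y(x_y)$ and the
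$h_b(x_b)$ with $c_b(y)\neq0$ are positive. Then the inclusions give
\begin{equation}\label{eq:gap}
T_0\Bigl|x_y-\sum c_b(y)x_b\Bigr|\geq h_y(x_y)+\sum|c_b(y)|h_b(x_b),
\end{equation}
unless the left side is zero. For $y\in B$, this compares two different points
of $R$ on the same fiber.

\paragraph{An arrangement of hyperplanes.}
In the space of linear functionals $g$ on $\RR^r$, consider the hyperplanes
$g(y)=x$, where $y\in Y$, $x\in R$, and $h_y(x)>0$. They are distinct, because
no two vectors of $Y$ are parallel. The arrangement is locally finite, and its
cells have bounded diameter.

Let a cell be given by the inequalities $\eps_i(g(y_i)-x_i)>0$, where
$\eps_i=\pm1$. We claim that it contains a point $g^*$ with
$\eps_i(g^*(y_i)-x_i)\geq h_{y_i}(x_i)/T_0$ for all $i$. Otherwise, by Farkas'
lemma, there is a minimal dependency $\sum a_i\eps_iy_i=0$, with $a_i>0$, such
that
$$-\sum a_i\eps_ix_i<\sum a_ih_{y_i}(x_i)/T_0.$$
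The left side is positive, since the cell is nonempty. This contradicts
\eqref{eq:gap}.

Decompose the cell into pyramids with apex $g^*$. Its volume is at least
\begin{equation}\label{eq:pyramid}
\frac{1}{rT_0}\sum_i\frac{h_{y_i}(x_i)}{|y_i|}\cdot
\mbox{area(the $i$-th facet)}.
\end{equation}
Sum over the cells in a large ball. Each hyperplane is counted from both sides,
and the sum of $h_y(x)$ over $x\in R$, per unit length, tends to $\mu(A_y)$.
Hence $1\geq2W/(rT_0)$, and so $W\leq rT_0/2\leq rT/2$.

\paragraph{The case of equality.}
Suppose that the original model has $W=rT/2$. Then there is only one color.
Otherwise some basis contains two colors, two of the sets $\VV_\kappa$ contain
a neighborhood of $0$, and $\mu(\VV)<\sum\mu(\VV_\kappa)$. We may therefore take
$\sigma=1$.

Equality holds in almost every slice, and hence in a slice where all $A_y$ have
positive measure. There $T_0=T$, so $\VV$ is a box up to a null set. After
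multiplying all sets by a rational number, $H=T$ on $\ZZ_\Sigma$ and $H=0$
elsewhere, at all points with nonzero coordinates. The numbers $\det(B)$ are
coprime integers. So the inclusions force $h_y=0$ almost everywhere outside
$\ZZ_\Sigma$.

Let $\beta_y\geq\mu(A_y)$ be the essential supremum of $h_y$. The inclusions
also give $|\det B|\,(\beta_y+\sum|c_b(y)|\beta_b)\leq T$. Thus \eqref{eq:gap}
holds for the periodic arrangement $g(y)\in\ZZ$, with $h_y$ replaced by
$\beta_y$. Since $\sum\beta_y\geq rT/2$, we have $\sum\beta_y=rT/2$, and
\eqref{eq:pyramid} is exact for every cell.

Consider the cell $\{g:0<g(y)<1\mbox{ for all }y\}$, which contains $\one/2$.
For each vertex $y$ of the convex hull of $Y$, both $g(y)=0$ and $g(y)=1$ define
facets of it. Exactness gives $g^*(y)=\beta_y/T=1-g^*(y)$, so $\beta_y=T/2$.
There are at least $r$ vertices, and therefore $|Y|=r$. This completes the
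proof of Proposition~\ref{pro:weight}.

\section{The number of distinct volumes}\label{S-distinct}

\begin{theorem}\label{thm:main}
For every fixed $d\geq4$, any $n$ points in $\RR^d$, not all in a hyperplane,
determine at least $(1-o(1))\,n/((d-1)\ln4)$ distinct volumes of
full-dimensional simplices.
\end{theorem}
\begin{proof}
We show, for all $d\geq3$, that every sequence of such sets has
$\lim n/|V|\leq c_d$. We may assume that $|V|\leq(2/d+o(1))n$.

Let $d'$ be the least dimension of a flat that contains $n-o(n)$ points, and
pass to the points in this flat. A line with $m$ points gives $|V|\geq2m-1$, so
$d'\neq1$, and Theorem~\ref{thm:old} shows that $d'\neq2$. Hence
Section~\ref{S-structure} applies.

If $k\geq2$, Propositions~\ref{pro:normal}, \ref{pro:transfer},
and~\ref{pro:weight} give $\lim n/|V|\leq c_{d'}$.

If $k=1$, let the components of $Y$ have ranks $d_i$, and let $n_i$ points lie
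over the $i$-th one. A component of rank $1$ is a single line, so
$n_i\leq(|V|+1)/2$. A component of rank $d_i\geq2$ has more than $d_i$
elements, and the three propositions apply to it. In either case
$\lim n_i/|V|\leq c_{d_i}$. Since $\sum d_i=d'\leq d$ and $c_r/r$ is
nondecreasing, $\sum c_{d_i}\leq c_d$.
\end{proof}

\begin{theorem}\label{thm:exact}
For every $d\geq3$ there are $\eps>0$, an integer $n_0$, and a finite set
$\Lambda_d$ of totally real algebraic irrationals, with $\Lambda_3=\emptyset$,
such that the following holds. Let $S$ be a set of $n\geq n_0$ points in
$\RR^d$, not all in a hyperplane, with no ratio in $\Lambda_d$. If $S$
determines at most $(1/d+\eps)n$ distinct volumes, then $S$ lies on $d$ parallel
lines. In all cases, $S$ determines at least $\lfloor(n-1)/d\rfloor$ distinct
volumes.
\end{theorem}
\begin{proof}
The last assertion follows from the preceding one, because one of the $d$ lines
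contains at least $\lceil n/d\rceil$ points.

Suppose that the preceding assertion fails. There are only countably many
algebraic numbers. So we obtain a sequence of sets with $|V|\leq(2/d+o(1))n$,
none of them on $d$ parallel lines, such that for $d\geq4$ no fixed totally real
irrational is a ratio. We follow the proof of Theorem~\ref{thm:main}.

A set in normal form over $K\neq\QQ$ has a fixed ratio in $K\setminus\QQ$. To
see this, cover a fiber by translates of a box $\OO(C)f$, where $f$ is a
suitable multiple of one of the generators of $M$. One translate contains
$\Omega(C^D)$ points, with a constant independent of $C$. A rational line meets
it in $O(C)$ points. For large fixed $C$, three of these collinear points have
an irrational ratio.

Consequently the second assertion of Proposition~\ref{pro:weight} applies to
every model that arises. Since $\lim n/|V|\geq d/2$, the strict inequality in
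Proposition~\ref{pro:transfer} excludes $k\geq2$, and it excludes components of
rank at least $2$. So $Y$ is a basis $B$ of $\RR^d$. Moreover
$|V|=(2/d+o(1))n$, and each $S_b$, $b\in B$, has $(1/d+o(1))n$ points. We
normalize so that $\det B=1$.

Let $(y,x)$ be a point of the original set that is on none of these $d$ lines.
Suppose that $c_b(y)\neq0$, and let $A=S_{b'}$ for some $b'\neq b$. Then $V$
contains both $A-A$ and $c_b(y)(A-A)$. By Theorem~\ref{thm:add}(d), for some
$\delta$ the set $V$ differs in $o(n)$ elements from each of
$$\{j\delta:|j|\leq n/d\}\qquad\mbox{and}\qquad\{jc_b(y)\delta:|j|\leq n/d\}.$$
Each of these progressions then contains two consecutive terms of the other, so
$c_b(y)=\pm1$.

The coefficients $c_b(y)$ sum to $1$, and $y\notin B$. So at least three of them
are nonzero. By \eqref{eq:det}, $V$ contains $x-\sum c_b(y)S_b$, which has at
least $(3/d-o(1))n$ elements. This is a contradiction.
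\end{proof}

Our argument gives no effective bounds on $n_0$, $\eps$, or $\Lambda_d$. The
gap between Theorem~\ref{thm:main} and the conjecture comes from one step,
namely Proposition~\ref{pro:weight} for models of rank $r\geq4$ over totally
real fields other than $\QQ$. A proof that $W<rT/2$ for these models would give
Theorem~\ref{thm:exact} with $\Lambda_d=\emptyset$ for all $d$.

\end{document}
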